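\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\MM}{\widetilde{\mathfrak M}}
\newcommand{\tm}{\widetilde\mu}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\title[A sharp criterion for nonlinear vanishing discount]{A sharp convergence criterion for nonlinear vanishing discount problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

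\begin{document}

\begin{abstract}
We determine the continuous, strictly increasing functions $f$ with $f(0)=0$ for which the solutions of $f(\lambda u_\lambda)+H(x,Du_\lambda)=c_0$ converge, as $\lambda\to0^+$, for every convex superlinear Hamiltonian $H$. They are exactly those for which $f(\lambda s)/f(-\lambda)$ has a finite limit for each $s>0$. The limit is selected by a power, a quantile or a minimum condition on Mather measures. Convergence is proved for general equations $G(x,Du_\lambda,\lambda u_\lambda)=c_0$, extending the theorem of Ni and Zavidovique on discounts of power type. When the remainder is small relative to the leading term, we show that their nondegeneracy condition is needed for only one Mather measure. It cannot be omitted in general: convergence fails for a real-analytic Tonelli Hamiltonian with a strictly increasing polynomial discount.
\end{abstract}

\maketitle

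\section{Introduction}

Throughout, $M$ is a compact connected Riemannian manifold without boundary. If $H\in C(T^*M)$ is convex and superlinear in the fibres, there is exactly one constant $c_0$, the critical value, such that
\begin{equation}\label{critical}\tag{HJ$_0$}
H(x,Du)=c_0\qquad\text{in }M
\end{equation}
has viscosity solutions. Lions, Papanicolaou and Varadhan \cite{LPV} constructed such solutions by letting a linear discount tend to zero along a subsequence. Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} showed that the solutions of $\lambda u_\lambda+H(x,Du_\lambda)=c_0$ converge without extraction, and identified the limit by means of Mather measures. Second-order equations are treated in \cite{MT,IMT}. Without convexity the result is false \cite{Zil}.

Nonlinear discounts with a nondegenerate linear part were considered in \cite{GMT,CCIZ,WYZ}, and spatially degenerate ones in \cite{Zav,CFZZ}. For non-monotone equations, where divergent families may occur, see \cite{DNYZ,NYZ}. The work closest to ours is that of Ni and Zavidovique \cite{NZ}. They prove convergence for strictly increasing discounts whose leading term is $a(x,v)f_q(r)$, where $f_q(r):=\sgn(r)|r|^q$ and $q>0$, provided that $a\ge0$ has positive integral against every Mather measure. They also state, without proof, that there are counterexamples for the flat function $\sgn(r)e^{-1/|r|}$.

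Two questions remain. Which nonlinearities give convergence for every $H$? And is the condition on $a$ needed, at least for analytic equations with a unique solution? We answer both.

Let $G\in C(T^*M\times\R)$ and $H:=G(\cdot,\cdot,0)$. We consider
\begin{equation}\label{discount}\tag{E$_\lambda$}
G\bigl(x,Du_\lambda(x),\lambda u_\lambda(x)\bigr)=c_0\qquad\text{in }M,
\end{equation}
and assume:
\begin{itemize}
\item[(G1)] $G$ is convex in $p$, and superlinear in $p$ uniformly for $x\in M$ and bounded $r$.
\item[(G2)] $G$ is nondecreasing in $r$.
\end{itemize}
Solutions and subsolutions always mean continuous viscosity solutions and subsolutions. We write $\xi=(x,v)$ for points of $TM$, and $s_\pm:=\max\{\pm s,0\}$. Let $L_G(\xi,r):=\sup_p\{p(v)-G(x,p,r)\}$ and $L_0:=L_G(\cdot,0)$. The discount term is
\[
\Delta(\xi,r):=L_0(\xi)-L_G(\xi,r).
\]
It is continuous and nondecreasing in $r$, and it equals $V(x,r)$ if $G=H+V(x,r)$. We denote by $\A$ the projected Aubry set of $H$, by $\MM$ the set of its Mather measures, and by $\mu$ the projection to $M$ of a measure $\tm$ on $TM$. For an open set $U\subset M$, put $\MM(U):=\{\tm\in\MM:\supp\mu\subset U\}$.

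We distinguish three regimes on $U$. In each, the limit is taken as $\lambda\to0^+$ and is required to be locally uniform in $\xi,\xi'\in TU$.
\begin{itemize}
\item[(A)] There are $q>0$, positive numbers $\rho_\lambda\to0$ and nonnegative $a_\pm\in C(TU)$ such that
\begin{equation}\label{profile}
\Delta(\xi,\pm\lambda s)/\rho_\lambda\longrightarrow\pm a_\pm(\xi)s^q\qquad\text{for every }s>0,
\end{equation}
and $\int\min\{a_+,a_-\}\,d\tm>0$ for every $\tm\in\MM(U)$.
\item[(B)] There are positive numbers $\rho_\lambda\to0$ and positive $a_\pm\in C(TU)$ such that \eqref{profile} holds with $q=0$.
\item[(C)] $\Delta(\xi,r)\ne0$ for $\xi\in TU$ and $r\ne0$, and $\Delta(\xi,\lambda s)/\Delta(\xi',-\lambda)\to0$ for every $s>0$.
\end{itemize}
A function $w\in C(M)$ is \emph{admissible on $U$} if, for every $\tm\in\MM(U)$,
\begin{align*}
\int\bigl(a_+w_+^q-a_-w_-^q\bigr)\,d\tm&\le0&&\text{in regime (A)},\\
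\int_{\{w>0\}}a_+\,d\tm&\le\int_{\{w\le0\}}a_-\,d\tm&&\text{in regime (B)},\\
\min_{\supp\mu}w&\le0&&\text{in regime (C)}.
\end{align*}
Our last assumption is the following. The basic case is $m=1$, $U_1=M$.
\begin{itemize}
\item[(G3)] $\A$ is covered by pairwise disjoint open sets $U_1,\dots,U_m$, on each of which one of (A), (B), (C) holds.
\end{itemize}

\begin{theorem}\label{main}
Assume (G1)--(G3). For each $\lambda>0$, \eqref{discount} has a maximal solution $u_\lambda$, which is the only solution if $G$ is strictly increasing in $r$. As $\lambda\to0^+$, $u_\lambda$ converges uniformly to a solution of \eqref{critical}. The limit is the largest element of the set $\mathcal S$ of critical subsolutions that are admissible on every $U_i$.
\end{theorem}

Theorem 1.1 of \cite{NZ} is regime (A) with $U=M$, $\rho_\lambda=\lambda^q$ and $a_+=a_-$. The case $m>1$ gives a version of the extension to several exponents announced there.

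The next theorem shows that there is no fourth regime. Consider
\begin{equation}\label{separated}
V(x,\lambda u_\lambda)+H(x,Du_\lambda)=c_0\qquad\text{in }M,
\end{equation}
where $V\in C(M\times\R)$ is strictly increasing in $r$ and $V(\cdot,0)=0$. We call $V$ \emph{universal} if $u_\lambda$ converges uniformly as $\lambda\to0^+$ for every $H\in C(T^*M)$ that is convex and superlinear in $p$.

\begin{theorem}\label{sharp}
Suppose that the functions $\log|V(\cdot,r)|$, $0<|r|\le1$, are equicontinuous on $M$. Then $V$ is universal if and only if
\begin{equation}\label{criterion}
\lim_{\lambda\to0^+}\frac{V(x,\lambda s)}{|V(y,-\lambda)|}\quad\text{exists and is finite for all }x,y\in M\text{ and }s>0.
\end{equation}
In that case $\Delta=V$ satisfies one of (A), (B), (C) on $M$.
\end{theorem}

\begin{corollary}\label{scalar}
Let $f\in C(\R)$ be strictly increasing with $f(0)=0$, and let $b\in C(M)$ be positive. Then $b(x)f(r)$ is universal if and only if $f(\lambda s)/|f(-\lambda)|$ has a finite limit as $\lambda\to0^+$ for every $s>0$. This limit is then $ks^q$ for some $k,q\ge0$, and $u_\lambda$ tends to the largest critical subsolution $w$ such that, for every $\tm\in\MM$,
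\begin{align*}
\int_M b\,(kw_+^q-w_-^q)\,d\mu&\le0&&\text{if }k>0,\ q>0,\\
k\int_{\{w>0\}}b\,d\mu&\le\int_{\{w\le0\}}b\,d\mu&&\text{if }k>0,\ q=0,\\
\min_{\supp\mu}w&\le0&&\text{if }k=0.
\end{align*}
\end{corollary}

\begin{proof}
The equicontinuity required in Theorem~\ref{sharp} is automatic. The limit is given by Theorem~\ref{main}, with $\rho_\lambda=|f(-\lambda)|$, $a_+=kb$ and $a_-=b$ when $k>0$.
\end{proof}

\begin{remark}
An odd $f$ is thus universal exactly when it is regularly varying at $0^+$ with a finite index $q\ge0$. Examples, near $0$, are $r^3\log(1/|r|)$ and $\sgn(r)/\log(1/|r|)$. The second selects by medians: for $b=1$ the condition is $\mu(w>0)\le1/2$. Neither the flat function $\sgn(r)e^{-1/|r|}$ nor the bi-Lipschitz function $r(2+\sin\log|r|)$ is universal. The two signs play different roles: $r_+^3-r_-$ is universal, while $r_+-r_-^3$ is not.
\end{remark}

We turn to the nondegeneracy condition. If the remainder is small relative to the leading term, one Mather measure is enough.

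\begin{theorem}\label{degenerate}
Assume (G1) and (G2). Let $q>0$ and $a\in C(TM)$, $a\ge0$, satisfy $\Delta(\xi,r)=a(\xi)f_q(r)(1+o(1))$ as $r\to0$, locally uniformly on $TM$. Suppose that $\int a\,d\tm>0$ for at least one $\tm\in\MM$. Then \eqref{discount} has a maximal solution $u_\lambda$, and $u_\lambda$ converges uniformly to $\sup_{w\in\mathcal S'}w$. Here $\mathcal S'$ is the set of critical subsolutions $w$ with the following property: for each compact $K'\subset TM$ there is $C>0$ such that
\[
\int a\,f_q(w)\,d\tm\le C\int(L_0+c_0)\,d\tm
\]
for all closed probability measures $\tm$ supported in $K'$.
\end{theorem}

This includes the linear equation $\lambda a(x)u+H(x,Du)=c_0$, for which \cite{Zav,CFZZ} require positivity against all Mather measures; \cite{CFZZ} also contains a counterexample concerning that requirement. In general the condition cannot be omitted, even when the solution is unique and the data are analytic.

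\begin{theorem}\label{analytic}
On $M=\T^2$ there are a trigonometric polynomial $\beta\ge0$ and a Tonelli Hamiltonian $H$, quadratic in $p$ with trigonometric polynomial coefficients, such that the unique solution of
\[
\lambda^3\beta(x)u_\lambda^3+\lambda^5u_\lambda^5+H(x,Du_\lambda)=c_0
\]
does not converge as $\lambda\to0^+$. For the same $H$, the solution of \eqref{separated} with $V=\sgn(r)e^{-1/|r|}$ does not converge either.
\end{theorem}

\begin{remark}
Corollary~\ref{scalar} is a complete classification in the class of Hamiltonians of \cite{NZ}. Two further problems are not settled here. First, we have no criterion for a general $V(x,r)$ without equicontinuity, although Proposition~\ref{unbounded} gives a necessary condition. Second, the Hamiltonians used to prove necessity are merely continuous, and we do not determine which discounts give convergence for all smooth Tonelli Hamiltonians.
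\end{remark}

We bound $u_\lambda$ from above by integrating against Mather measures, as in \cite{Gomes,DFIZ,NZ}. For the bound from below we use no calibrated curves. Instead we build a subsolution of \eqref{discount}, by mixing a critical subsolution with a small multiple of a corrector obtained from the minimax theorem. Duality of this kind appears in \cite{Gomes,IMT}, and mixing with a strict subsolution goes back to Ishii \cite{Ishii}. Lemma~\ref{karamata} is a variant of Karamata's characterization of regular variation \cite[Section~1.4]{BGT}.

\par\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{prelim} collects the tools. Theorems~\ref{main}, \ref{sharp} and \ref{degenerate} are proved in Sections~\ref{sec:main}, \ref{sec:sharp} and \ref{sec:degenerate}, respectively. Section~\ref{sec:example} contains the example of Theorem~\ref{analytic}.

\section{Preliminaries}\label{prelim}

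For the following standard facts, see \cite{Fathi,FS,DFIZ} and \cite[Section~2]{CFZZ}.

Let $F\in C(T^*M)$ be convex and coercive in $p$. The subsolutions of $F(x,Du)=c$ are the Lipschitz functions with $F(x,Du)\le c$ almost everywhere. Each is a uniform limit of smooth functions $u_n$ with $F(x,Du_n)\le c+1/n$. We apply this to \eqref{discount} with $F(x,p)=G(x,p,\lambda u(x))$. The critical value is the least constant for which a subsolution exists.

A compactly supported probability measure $\tm$ on $TM$ is closed if $\int D\phi(x)[v]\,d\tm=0$ for all $\phi\in C^1(M)$. Its action
\[
I(\tm):=\int(L_0+c_0)\,d\tm
\]
is then nonnegative, and $\tm\in\MM$ when $I(\tm)=0$. The set $\MM$ is nonempty and weakly$^*$ compact, and its elements are supported in one compact subset of $TM$. The set $\A$ is compact and contains $\supp\mu$ for every $\tm\in\MM$. There is a critical subsolution $w^\circ$ that is strict outside $\A$: for each open $U\supset\A$ there is $\eta>0$ such that
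\begin{equation}\label{strict}
H(x,Dw^\circ)\le c_0-\eta\qquad\text{almost everywhere in }M\setminus U.
\end{equation}

Put $\ell:=\max\{L_0(x,v)+c_0:\|v\|_x\le1\}$, so that $H(x,p)\le c_0$ implies $\|p\|_x\le\ell$. Fix $K=\{\|v\|_x\le R\}$, with $R\ge1$ so large that $K$ supports all Mather measures and
\begin{equation}\label{fenchel}
G(x,p,r)=\max_{\|v\|_x\le R}\{p(v)-L_G(x,v,r)\}\qquad\text{for }\|p\|_x\le\ell+1,\ |r|\le1.
\end{equation}

\begin{lemma}\label{split}
Let $\tm\in\MM$, and let $E_1,\dots,E_m\subset M$ be disjoint compact sets whose union has full $\mu$-measure. If $\mu(E_i)>0$, the normalized restriction of $\tm$ to $\{x\in E_i\}$ belongs to $\MM$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $1$ near $E_i$ and to $0$ near the other sets. Testing $\tm$ with $\chi\phi$ shows that the restriction is closed. The actions of the normalized restrictions are nonnegative and have weighted average $I(\tm)=0$, so they all vanish.
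\end{proof}

\begin{lemma}\label{duality}
For $g\in C(K)$, each of the following statements implies the next.
\begin{itemize}
\item[(a)] $\int g\,d\tm<0$ for every $\tm\in\MM$.
\item[(b)] For some $C>0$, $\int g\,d\tm\le CI(\tm)$ for every closed probability measure $\tm$ on $K$.
\item[(c)] For some $C>0$ and some Lipschitz function $\phi$, we have $D\phi(x)[v]\le L_0(\xi)+c_0-g(\xi)/C$ for almost every $x$ and all $\|v\|_x\le R$.
\end{itemize}
\end{lemma}

\begin{proof}
Under (a), the closed probability measures on $K$ with $\int g\,d\tm\ge0$ form a compact set on which $I$ is continuous and positive. So $I$ is bounded away from zero there, which gives (b).

Assume (b) and set $\mathcal L:=L_0+c_0-g/C$. Let $\tm$ range over all probability measures on $K$. The minimax theorem \cite{Sion} gives
\[
\sup_{\phi\in C^1(M)}\min_{\tm}\int\bigl(\mathcal L-D\phi[v]\bigr)\,d\tm
=\min_{\tm}\sup_{\phi\in C^1(M)}\int\bigl(\mathcal L-D\phi[v]\bigr)\,d\tm\ge0,
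\]
since the last supremum is $+\infty$ unless $\tm$ is closed. Thus there are $\phi_n\in C^1(M)$ with $F(x,D\phi_n)\le1/n$, where $F(x,p):=\max_{\|v\|_x\le R}\{p(v)-\mathcal L(x,v)\}$. This Hamiltonian is continuous, convex and coercive. A subsequence of $\phi_n-\min\phi_n$ therefore converges uniformly to a subsolution of $F(x,D\phi)=0$, which is (c).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

\subsection{Compactness}\label{sec:compact}

\begin{lemma}\label{upper}
If $u$ is a subsolution of \eqref{discount} and $\tm$ is a compactly supported closed probability measure, then $\int\Delta(\xi,\lambda u(x))\,d\tm\le I(\tm)$.
\end{lemma}

\begin{proof}
The smooth approximations of $u$ satisfy $Du_n(x)[v]\le L_G(\xi,\lambda u(x))+c_0+1/n$. Integrate against $\tm$ and let $n\to\infty$.
\end{proof}

In this subsection we use only (G1), (G2) and the condition
\begin{equation}\label{weak}
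\text{there is $\tm\in\MM$ such that }\int\Delta(\xi,r)\,d\tm>0\text{ for all }r>0.
\end{equation}
This follows from (G3). Indeed, some $\MM(U_i)$ is nonempty by Lemma~\ref{split}. In each regime its elements satisfy the inequality for small $r$, and hence for all $r>0$. Condition \eqref{weak} also holds under the hypotheses of Theorem~\ref{degenerate}, and for \eqref{separated}.

Let $u$ be a subsolution of \eqref{discount}. Lemma~\ref{upper} and \eqref{weak} give $\min u\le0$. By (G2), $H(x,Du)\le c_0$ almost everywhere on $\{u>0\}$, so $u_+$ is $\ell$-Lipschitz. Hence $u\le C_0:=\ell\diam M$. On the other hand, a critical solution with maximum $0$ is a subsolution of \eqref{discount} bounded below by $-C_0$.

The subsolutions bounded below by $-C_0$ satisfy $G(x,Du,-\lambda C_0)\le c_0$, so they are equi-Lipschitz. By Perron's method their supremum $u_\lambda$ is a solution. Since the maximum of two subsolutions is a subsolution, \emph{$u_\lambda$ lies above every subsolution of \eqref{discount}}. If $G$ is strictly increasing in $r$, uniqueness follows from the comparison principle \cite[Theorem~3.2]{CCIZ}.

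The family $(u_\lambda)_{0<\lambda\le1}$ is bounded by $C_0$ and equi-Lipschitz. By stability, its limit points as $\lambda\to0^+$ solve \eqref{critical}.

\subsection{Mather measures}

In regime (A), put $\Phi(\xi,s):=a_+(\xi)s_+^q-a_-(\xi)s_-^q$. Since $\Delta$ is monotone in its last variable and $\Phi$ is continuous,
\begin{equation}\label{uniform}
\Delta(\xi,\lambda s)/\rho_\lambda\longrightarrow\Phi(\xi,s)\qquad\text{locally uniformly on }TU\times\R.
\end{equation}

\begin{lemma}\label{limit}
If $\lambda_j\to0^+$ and $u_{\lambda_j}\to u_*$ uniformly, then $u_*\in\mathcal S$.
\end{lemma}

\begin{proof}
Let $\tm\in\MM(U_i)$. By Lemma~\ref{upper},
\begin{equation}\label{tested}
\int\Delta(\xi,\lambda_ju_{\lambda_j}(x))\,d\tm\le0.
\end{equation}
In regime (A), divide by $\rho_{\lambda_j}$ and use \eqref{uniform}.

In regime (B), let $\delta>0$. For large $j$ the integrand is at least $\Delta(\xi,\lambda_j\delta)$ on $\{u_*>2\delta\}$, and at least $\Delta(\xi,-\lambda_j(C_0+1))$ elsewhere. Dividing by $\rho_{\lambda_j}$ gives $\int_{\{u_*>2\delta\}}a_+\,d\tm\le\int_{\{u_*\le2\delta\}}a_-\,d\tm$ in the limit. Now let $\delta\to0$.

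In regime (C), if $u_*>0$ on $\supp\mu$, the integrand in \eqref{tested} is positive on $\supp\tm$ for large $j$. This is impossible.
\end{proof}

All the lower bounds come from the next lemma, which uses only (G1), (G2) and \eqref{weak}.

\begin{lemma}\label{lower}
Let $w$ be a critical subsolution, let $g\in C(K)$ satisfy Lemma~\ref{duality}(b), and let $U\supset\A$ be open. Let $\theta_\lambda\in C^1(M)$ be nonnegative, locally constant on $U$, and such that $\theta_\lambda\to0$ in $C^1(M)$. Suppose that, for all small $\lambda$,
\begin{equation}\label{majorant}
\Delta(\xi,\lambda w(x))\le\theta_\lambda(x)g(\xi)\qquad\text{for }\xi\in K\cap TU.
\end{equation}
Then $\liminf_{\lambda\to0^+}u_\lambda\ge w$ on $M$.
\end{lemma}

\begin{proof}
Take $C$ and $\phi$ from Lemma~\ref{duality}(c). After subtracting constants, we may assume $w^\circ\le w$ and $\phi\le w^\circ$. Fix $\eps\in(0,1)$ and set
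\[
w_\eps:=(1-\eps)w+\eps w^\circ,\qquad z_\lambda:=w_\eps+C\theta_\lambda(\phi-w_\eps).
\]
Then $z_\lambda\le w$, and $z_\lambda\to w_\eps$ in $W^{1,\infty}(M)$. Let $\lambda$ be so small that $C\theta_\lambda\le1$, $\lambda\|w\|_\infty\le1$ and $\|Dz_\lambda\|_\infty\le\ell+1$.

Locally in $U$, $z_\lambda$ is a convex combination of $\phi$ and the critical subsolution $w_\eps$. So for almost every $x\in U$ and all $\|v\|_x\le R$, \eqref{majorant} gives
\[
Dz_\lambda(x)[v]\le L_0(\xi)+c_0-\theta_\lambda(x)g(\xi)\le L_G(\xi,\lambda w(x))+c_0.
\]
By (G2) and \eqref{fenchel}, $G(x,Dz_\lambda,\lambda z_\lambda)\le G(x,Dz_\lambda,\lambda w)\le c_0$ almost everywhere in $U$.

In $M\setminus U$, \eqref{strict} gives $H(x,Dw_\eps)\le c_0-\eps\eta$ almost everywhere. As $G$ is locally uniformly continuous, $G(x,Dz_\lambda,\lambda z_\lambda)\le c_0$ almost everywhere there too, once $\lambda$ is small.

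Thus $z_\lambda$ is a subsolution of \eqref{discount}, and $u_\lambda\ge z_\lambda$. Let $\lambda\to0$ and then $\eps\to0$.
\end{proof}

\subsection{Convergence}

Fix $w\in\mathcal S$ and $\delta>0$. We show that $\liminf u_\lambda\ge w-2\delta$.

We may assume that every $U_i$ meets $\A$. The sets $\A\cap U_i$ are compact, so there are nonnegative $\chi_i\in C_c^\infty(U_i)$ with $\sum_i\chi_i=1$ on an open set $U\supset\A$. Put $K_i:=\{\xi\in K:x\in\supp\chi_i\}$. For each $i$ we shall find $g_i\in C(TU_i)$ and positive numbers $\rho^i_\lambda\to0$ such that
\begin{align}
\Delta\bigl(\xi,\lambda(w(x)-2\delta)\bigr)&\le\rho^i_\lambda\bigl(g_i(\xi)+o(1)\bigr)&&\text{uniformly on }K_i,\label{claim1}\\
\int g_i\,d\tm&<0&&\text{for every }\tm\in\MM(U_i).\label{claim2}
\end{align}
Write $S:=\|w\|_\infty+1$ and $\zeta(s):=\min\{1,s_+/\delta\}$.

\smallskip
\emph{Regime (A).} Take $\rho^i_\lambda=\rho_\lambda$ and $g_i(\xi)=\Phi(\xi,w(x)-2\delta)$. Then \eqref{claim1} follows from \eqref{uniform}. There is $\eta>0$ with $f_q(s)-f_q(s-2\delta)\ge\eta$ for $|s|\le S$. Hence
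\[
g_i(\xi)\le\Phi(\xi,w(x))-\eta\min\{a_+(\xi),a_-(\xi)\},
\]
and the admissibility of $w$ gives \eqref{claim2}.

\smallskip
\emph{Regime (B).} Take $\rho^i_\lambda=\rho_\lambda$ and $g_i=\zeta(w)a_+-(1-\zeta(w))a_-$. Where $w\ge\delta$, we have $g_i=a_+$ and the left side of \eqref{claim1} is at most $\Delta(\xi,\lambda S)$. Where $w\le\delta$, we have $g_i\ge-a_-$ and the left side is at most $\Delta(\xi,-\lambda\delta)$. This proves \eqref{claim1}. For $\tm\in\MM(U_i)$,
\[
\int g_i\,d\tm=\int_{\{w>0\}}a_+\,d\tm-\int_{\{w\le0\}}a_-\,d\tm-\int_{\{0<w<\delta\}}(1-\zeta(w))(a_++a_-)\,d\tm.
\]
By admissibility this is negative if $\mu(0<w<\delta)>0$. Suppose instead that $\mu(0<w<\delta)=0$. If $\mu(w\ge\delta)>0$, Lemma~\ref{split} produces an element of $\MM(U_i)$ carried by $\{w\ge\delta\}$, which contradicts admissibility. So $\mu(w\le0)=1$, and $\int g_i\,d\tm=-\int a_-\,d\tm<0$.

\smallskip
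\emph{Regime (C).} Take $\rho^i_\lambda=\min_{K_i}|\Delta(\cdot,-\lambda\delta)|$ and $g_i=\zeta(w)-1$. Where $w\le\delta$, the left side of \eqref{claim1} is at most $-\rho^i_\lambda\le\rho^i_\lambda g_i$. Where $w\ge\delta$, we have $g_i=0$ and the left side is at most $\max_{K_i}\Delta(\cdot,\lambda S)=o(\rho^i_\lambda)$. This proves \eqref{claim1}. For $\tm\in\MM(U_i)$, the open set $\{w<\delta\}$ meets $\supp\mu$, so it has positive measure. This gives \eqref{claim2}.

\smallskip
Let $g:=\sum_i\chi_ig_i$. By \eqref{claim2} and Lemma~\ref{split} with $E_i=\A\cap U_i$, the integral of $g$ against every Mather measure is negative. Since $\MM$ is compact, the same is true of $g+\eps$ for some $\eps>0$. By Lemma~\ref{duality} and \eqref{claim1}, we may apply Lemma~\ref{lower} to $w-2\delta$, $g+\eps$ and $\theta_\lambda=\sum_i\rho^i_\lambda\chi_i$. It gives $\liminf u_\lambda\ge w-2\delta$.

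As $\delta$ is arbitrary, every limit point of $u_\lambda$ lies above every $w\in\mathcal S$. By Lemma~\ref{limit} it also belongs to $\mathcal S$, so it is the largest element of $\mathcal S$. The limit point is therefore unique, and Theorem~\ref{main} follows. \qed

\section{Proof of Theorem~\ref{sharp}}\label{sec:sharp}

Set $\Gamma_\lambda(x,y,s):=V(x,\lambda s)/|V(y,-\lambda)|$, and let $\overline\Gamma$ and $\underline\Gamma$ be its upper and lower limits as $\lambda\to0^+$. By monotonicity in $s$, \eqref{criterion} implies
\begin{equation}\label{order}
\overline\Gamma(x,y,s)\le\underline\Gamma(x,y,s')<\infty\qquad\text{for all }x,y\in M\text{ and }0<s<s'.
\end{equation}
We show that \eqref{order} implies both \eqref{criterion} and universality, and that $V$ is not universal if \eqref{order} fails. Since $M$ is compact and connected, equicontinuity gives $\Lambda\ge1$ with
\begin{equation}\label{comparable}
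|V(x,r)|\le\Lambda|V(y,r)|\qquad\text{for }x,y\in M,\ |r|\le1.
\end{equation}

\subsection{Regular variation}

\begin{lemma}\label{karamata}
If \eqref{order} holds, then either (C) holds on $M$, or \eqref{profile} holds on $M$ with $q\ge0$, $\rho_\lambda\to0$ and positive $a_\pm\in C(M)$. In particular, \eqref{criterion} holds and $V$ is universal.
\end{lemma}

\begin{proof}
If $\overline\Gamma\equiv0$, then (C) holds, the uniformity coming from \eqref{comparable}. Otherwise \eqref{order} and \eqref{comparable} give $s_0>0$ such that $\underline\Gamma(x,y,s)>0$ for all $x,y$ and all $s>s_0$.

Call $s>s_0$ good for $(x,y)$ if the monotone function $\overline\Gamma(x,y,\cdot)$ is continuous at $s$. This excludes only countably many $s>s_0$. By \eqref{order}, $\Gamma_\lambda(x,y,s)$ has a limit in $(0,\infty)$ when $s$ is good.

Fix $y_0\in M$ and put $\rho_\lambda:=|V(y_0,-\lambda)|$. Given $t>0$, choose $s$ such that $s$ and $st$ are good for $(y_0,y_0)$. Then
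\[
\frac{\rho_{t\lambda}}{\rho_\lambda}=\frac{\Gamma_\lambda(y_0,y_0,st)}{\Gamma_{t\lambda}(y_0,y_0,s)}
\]
has a limit in $(0,\infty)$. The limit is a nondecreasing multiplicative function of $t$, so it equals $t^q$ for some $q\ge0$.

Let $s_1$ be good for $(x,y_0)$. For every $s>0$,
\[
\frac{V(x,\lambda s)}{\rho_\lambda}=\Gamma_{\lambda s/s_1}(x,y_0,s_1)\,\frac{\rho_{\lambda s/s_1}}{\rho_\lambda}\longrightarrow a_+(x)s^q,
\]
where $a_+(x):=s_1^{-q}\,\overline\Gamma(x,y_0,s_1)>0$. Next let $s_2$ be good for $(y_0,y)$. The quotient
\[
\frac{|V(y,-\lambda)|}{\rho_\lambda}=\frac{\Gamma_\lambda(y_0,y_0,s_2)}{\Gamma_\lambda(y_0,y,s_2)}
\]
has a limit $a_-(y)\in(0,\infty)$, and therefore $|V(y,-\lambda s)|/\rho_\lambda\to a_-(y)s^q$. By equicontinuity these limits are uniform on $M$ and $a_\pm$ are continuous. Universality follows from Theorem~\ref{main}.
\end{proof}

\subsection{Reduction to the circle}

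This subsection does not use equicontinuity. Let $\T=\R/\mathbb Z$, let $\sigma:\T\to M$ be a smooth embedding, and put $V_\sigma(t,r):=V(\sigma(t),r)$. Let $h\in C(\T\times\R)$ be convex and superlinear in $p$, with critical value $0$. We denote by $\hat u_\lambda$ the solution of
\begin{equation}\label{circle}
V_\sigma(t,\lambda\hat u_\lambda)+h(t,\hat u_\lambda')=0\qquad\text{in }\T.
\end{equation}

\begin{lemma}\label{extension}
There is a convex superlinear $H\in C(T^*M)$, with $c_0=0$, for which the solution of \eqref{separated} satisfies $u_\lambda\circ\sigma=\hat u_\lambda$ for $0<\lambda\le1$.
\end{lemma}

\begin{proof}
On a tubular neighbourhood $\mathcal N$ of $\Sigma:=\sigma(\T)$, choose a smooth map $\tau:\mathcal N\to\T$ and a smooth vector field $X$ with $\tau\circ\sigma=\mathrm{id}$, $D\tau[X]=1$ and $X\circ\sigma=\sigma'$. Let $\chi\in C_c^\infty(\mathcal N)$ be nonnegative and equal to $1$ near $\Sigma$. Let $\hat u_0$ be a critical solution for $h$. The functions $z_\lambda:=\chi\cdot(\hat u_\lambda\circ\tau)$, $0\le\lambda\le1$, have a common bound $C_1$ for their values and their Lipschitz constants. Put
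\[
H_1(x,p):=\chi(x)\,h\bigl(\tau(x),p(X(x))\bigr)+(\|p\|_x-C_1)_+^2.
\]
The quantity $V(x,\lambda z_\lambda)+H_1(x,Dz_\lambda)$ is bounded uniformly in $\lambda$. By \eqref{circle}, almost everywhere near $\Sigma$ it is at most
\[
\max_{|r|\le C_1}\bigl|V(x,r)-V(\sigma(\tau(x)),r)\bigr|,
\]
which is continuous and vanishes on $\Sigma$. So it is bounded above almost everywhere by a function $W\in C(M)$ that is independent of $\lambda$ and vanishes on $\Sigma$. Set $H:=H_1-W$. Each $z_\lambda$ is then a subsolution of $V(x,\lambda u)+H(x,Du)=0$.

Conversely, we have $H(\sigma(t),p)\ge h(t,p(\sigma'(t)))$. By smooth approximation, if $u$ is a subsolution of $V(x,\lambda u)+H(x,Du)=c$, then $u\circ\sigma$ is a subsolution of $V_\sigma(t,\lambda\hat u)+h(t,\hat u')=c$. For $\lambda=0$, the two statements give $c_0=0$. For $\lambda>0$, they give $u_\lambda\ge z_\lambda$ and $u_\lambda\circ\sigma\le\hat u_\lambda=z_\lambda\circ\sigma$.
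\end{proof}

Given $\psi\in C^\infty(\T)$ and $\beta\in C(\T)$ with $\beta>0$ on $\T\setminus\{0\}$, we take
\[
h(t,p):=\beta(t)\bigl(p-\psi'(t)\bigr)+\bigl(|p-\psi'(t)|-1\bigr)_+^2.
\]
Its critical value is $0$, because $h(t,\psi')=0$.

\begin{lemma}\label{test}
Let $\alpha>0$, with $\psi(0)+\alpha<0$ if $\beta(0)=0$. Suppose that there are $\lambda_j,\lambda_j'\to0^+$ such that
\begin{equation}\label{two}
\int_\T\min\Bigl\{2,\frac{-V_\sigma(t,\lambda_j\psi)}{\beta}\Bigr\}\,dt<0\le
\int_\T\min\Bigl\{1,\frac{-V_\sigma(t,\lambda_j'(\psi+\alpha))}{\beta}\Bigr\}\,dt.
\end{equation}
Then $\hat u_\lambda$ does not converge as $\lambda\to0^+$. Consequently, $V$ is not universal.
\end{lemma}

\begin{proof}
The function $y:=\hat u_{\lambda_j}-\psi$ satisfies
\[
\beta y'+(|y'|-1)_+^2\le-V_\sigma(t,\lambda_j\hat u_{\lambda_j})\qquad\text{almost everywhere}.
\]
For large $j$ the right side is at most $1$, so $y'\le2$. If $y\ge0$ on $\T$, then also $y'\le-V_\sigma(t,\lambda_j\psi)/\beta$, and the first inequality in \eqref{two} contradicts $\int_\T y'\,dt=0$. Hence $\min(\hat u_{\lambda_j}-\psi)<0$ for large $j$.

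Let $m_j$ be the second integrand in \eqref{two}. It is continuous, with value $1$ near $t=0$ if $\beta(0)=0$. Since $\beta$ has a positive minimum on $\{\psi+\alpha\ge0\}$, we have $(m_j)_-\to0$ uniformly. By \eqref{two} there is $\kappa_j\in[0,1]$ such that $\kappa_j(m_j)_+-(m_j)_-$ has mean zero. Let $y_j$ be the primitive of this function with $\max y_j=0$. For large $j$,
\[
|y_j'|\le1,\qquad y_j'\le m_j,\qquad \|y_j\|_\infty\le\int_\T(m_j)_-\,dt\longrightarrow0.
\]
So $\psi+\alpha+y_j$ is a subsolution of \eqref{circle} with $\lambda=\lambda_j'$, and $\min(\hat u_{\lambda_j'}-\psi)\ge\alpha-o(1)$. The last assertion follows from Lemma~\ref{extension}.
\end{proof}

\subsection{Divergence}

If $B_+$ and $B_-$ are disjoint nonempty open subsets of $M$, some embedded circle meets both. After reparametrization, it maps any two given disjoint closed arcs of $\T$ into $B_+$ and $B_-$, respectively.

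\begin{proposition}\label{unbounded}
Let $V$ be as in \eqref{separated}, with no equicontinuity assumed. For nonempty open sets $B_\pm\subset M$ and $s>0$, put
\[
P(\lambda):=\inf_{B_+}V(\cdot,\lambda s),\qquad N(\lambda):=\sup_{B_-}|V(\cdot,-\lambda)|.
\]
If $\limsup_{\lambda\to0^+}P(\lambda)/N(\lambda)=\infty$, then $V$ is not universal.
\end{proposition}

\begin{proof}
Shrinking $B_\pm$ does not decrease $P/N$, so we may assume that they are disjoint. Represent $\T$ by $[-\frac12,\frac12]$. Choose $\sigma$ mapping $\{|t|\le\frac14\}$ into $B_-$ and $\{|t|\ge\frac38\}$ into $B_+$. Choose $\psi$ with $-1\le\psi\le s$ and
\[
\psi=-1\ \text{ for }|t|\le\tfrac18,\qquad \psi\ge0\ \text{ for }|t|\ge\tfrac14,\qquad \psi=s\ \text{ for }|t|\ge\tfrac38.
\]
Put $\alpha=\frac12$, $d_1=\frac1{16}$ and $\beta_0=1$. Given $d_j$ and $\beta_{j-1}$, choose the positive numbers $\lambda_j'$, $\beta_j$, $\lambda_j$, $d_{j+1}$, in this order, so that
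\begin{enumerate}
\item $\lambda_j'<1/j$ and $\max_MV(\cdot,\lambda_j'(s+1))\le d_j$;
\item $\beta_j\le\beta_{j-1}/2$ and $\beta_j\le\min_M|V(\cdot,-\lambda_j'/2)|$;
\item $\lambda_j<1/j$ and $N(\lambda_j)/\beta_j\le P(\lambda_j)/4$;
\item $d_{j+1}<d_j/2$ and $d_{j+1}<P(\lambda_j)/64$.
\end{enumerate}
Let $\beta$ be the even continuous function that vanishes at $0$, equals $1$ on $[\frac18,\frac12]$, equals $\beta_j$ on $[2d_{j+1},d_j]$, and is affine on each $[d_j,2d_j]$. It is nondecreasing in $|t|$.

The first integrand in \eqref{two} is at most $2$ for $|t|\le2d_{j+1}$, and at most $N(\lambda_j)/\beta_j$ for $2d_{j+1}\le|t|\le\frac14$. It is nonpositive for $|t|\ge\frac14$, and at most $-P(\lambda_j)$ for $|t|\ge\frac38$. By (3) and (4), its integral is at most
\[
8d_{j+1}+\frac{N(\lambda_j)}{2\beta_j}-\frac{P(\lambda_j)}4<0.
\]
The second integrand equals $1$ for $|t|\le d_j$, by (2). It is nonnegative for $|t|\le\frac18$, and at least $-d_j$ elsewhere, by (1). Its integral is thus at least $2d_j-d_j>0$, and Lemma~\ref{test} applies.
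\end{proof}

For instance, for a positive $q\in C(M)$, the discount $\sgn(r)|r|^{q(x)}$ is universal only when $q$ is constant.

We now finish the proof of Theorem~\ref{sharp}. Suppose that \eqref{order} fails. If $\underline\Gamma$ takes the value $\infty$, then \eqref{comparable} allows us to apply Proposition~\ref{unbounded} with $B_\pm=M$. Otherwise there are $x,y\in M$, $0<s<s'$ and constants such that
\[
\underline\Gamma(x,y,s')<k_1<k<k_2<\overline\Gamma(x,y,s).
\]
By equicontinuity there are disjoint nonempty open sets $B_+$ near $x$ and $B_-$ near $y$, and sequences $\lambda_j,\nu_j\to0^+$, such that
\begin{align*}
\inf_{B_+}V(\cdot,\lambda_js)&\ge k_2N_j,& N_j&:=\sup_{B_-}|V(\cdot,-\lambda_j)|,\\
\sup_{B_+}V(\cdot,\nu_js')&\le k_1N_j',& N_j'&:=\inf_{B_-}|V(\cdot,-\nu_j)|.
\end{align*}
For $\eta>0$, take disjoint closed arcs $J_\pm\subset\T$ with $|J_+|=(1-\eta)/(1+k)$ and $|J_-|=k|J_+|$. Their complement has length $\eta$. Choose $\sigma$ with $\sigma(J_\pm)\subset B_\pm$. Take $\beta\equiv1$, and take $\psi$ with $-1\le\psi\le s$, $\psi=s$ on $J_+$ and $\psi=-1$ on $J_-$.

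Choose $\alpha\in(0,1)$ with $s+\alpha\le(1-\alpha)s'$, and put $\lambda_j':=\nu_j/(1-\alpha)$. Then $\lambda_j'(\psi+\alpha)$ is at most $\nu_js'$ on $\T$ and equals $-\nu_j$ on $J_-$. Using \eqref{comparable} outside $J_+\cup J_-$, we get, for large $j$,
\begin{align*}
\int_\T V_\sigma(t,\lambda_j\psi)\,dt&\ge N_j\bigl((k_2-k)|J_+|-\Lambda\eta\bigr),\\
\int_\T V_\sigma(t,\lambda_j'(\psi+\alpha))\,dt&\le N_j'\bigl((k_1-k)|J_+|+\Lambda k_1\eta\bigr).
\end{align*}
If $\eta$ was chosen small enough, the first bound is positive and the second is negative. The truncations in \eqref{two} are inactive for large $j$, so \eqref{two} holds. By Lemma~\ref{test}, $V$ is not universal. \qed

\section{Proof of Theorem~\ref{degenerate}}\label{sec:degenerate}

Existence and compactness of the maximal solutions were proved in Section~\ref{sec:compact}. Let $w\in\mathcal S'$ and $\delta>0$. For small $\lambda$, on $K$,
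\[
\Delta\bigl(\xi,\lambda(w-\delta)\bigr)=\lambda^qa\,\bigl(f_q(w-\delta)+o(1)\bigr)\le\lambda^qa\,f_q(w).
\]
Apply Lemma~\ref{lower} to $w-\delta$, with $g=af_q(w)$, $U=M$ and $\theta_\lambda=\lambda^q$. Letting $\delta\to0$, we obtain $\liminf u_\lambda\ge w$.

Conversely, let $\lambda_j\to0^+$ and $u_{\lambda_j}\to u_*$ uniformly. Let $\delta>0$ and let $K'\subset TM$ be compact. We can fix $j$ so large that, on $K'$,
\[
\Delta(\xi,\lambda_ju_{\lambda_j})\ge\lambda_j^qa\,f_q(u_*-\delta).
\]
Lemma~\ref{upper} then gives $\int af_q(u_*-\delta)\,d\tm\le\lambda_j^{-q}I(\tm)$ for every closed probability measure on $K'$. So $u_*-\delta\in\mathcal S'$ for all $\delta>0$, and
\[
u_*\le\sup_{w\in\mathcal S'}w\le\liminf_{\lambda\to0^+}u_\lambda\le u_*.
\]
All limit points therefore equal $\sup_{w\in\mathcal S'}w$. \qed

\begin{remark}
For $\lambda u+H(x,Du)=c_0$, this argument recovers the convergence statement of \cite{DFIZ} without any measures. Let $\eps_j:=\|u_{\lambda_j}-u_*\|_\infty\to0$. For $\lambda<\lambda_j$, put $\theta:=\lambda/\lambda_j$ and $z:=\theta u_{\lambda_j}+(1-\theta)u_*-\eps_j$. Then $z\le u_{\lambda_j}$, and convexity gives $H(x,Dz)\le c_0-\lambda u_{\lambda_j}\le c_0-\lambda z$. Hence $u_\lambda\ge z\ge u_*-2\eps_j$, so any limit point lies above any other.
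\end{remark}

\section{An example}\label{sec:example}

We prove Theorem~\ref{analytic}. On $\T^2=\R^2/\mathbb Z^2$, let
\[
\psi(x)=-\cos(2\pi x_1),\qquad \beta(x)=\bigl(\sin^2(\pi x_1)+\sin^2(\pi x_2)\bigr)^{11}.
\]
For $\vartheta\in\R$, put $\omega=(1,\vartheta)$ and
\[
H_\vartheta(x,p)=\tfrac12|p-D\psi(x)|^2+\beta(x)\,\omega\cdot\bigl(p-D\psi(x)\bigr).
\]
Since $\psi$ is a smooth solution of $H_\vartheta=0$, we have $c_0=0$. The Lagrangian is
\[
L_0(x,v)=\tfrac12|v-\beta(x)\omega|^2+D\psi(x)\cdot v.
\]
The field $\beta\omega$ is a linear flow stopped at the origin, as in Stepanoff's construction \cite{Ox}. Adding an exact form $D\psi$ is also the device behind the example in \cite{NZ}.

Let $V$ be either of
\[
V_1(x,r)=\beta(x)r^3+r^5,\qquad V_2(x,r)=\sgn(r)e^{-1/|r|}.
\]
Both are strictly increasing in $r$. With $V_1$, all the hypotheses of \cite[Theorem~1.1]{NZ} hold for $q=3$ and $a=\beta$, except nondegeneracy: the Dirac mass at $(0,0)$ is a Mather measure, and $\beta(0)=0$.

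Let $u_\lambda^\vartheta$ solve \eqref{separated} with $H=H_\vartheta$, and set
\[
m_\lambda(\vartheta):=\min_{\T^2}\bigl(u^\vartheta_\lambda-\psi\bigr).
\]
For fixed $\lambda$, the functions $u_\lambda^\vartheta$ lie between $\psi-1$ and $\psi+1$, and are equi-Lipschitz for bounded $\vartheta$. By stability and uniqueness, $m_\lambda$ is continuous in $\vartheta$.

\subsection{Rational slopes}

Let $\vartheta$ be rational with denominator $Q$. Choose $x_2$ so that the closed curve $\gamma(s)=(s,x_2+\vartheta s)$, $0\le s\le Q$, avoids the origin. Up to parametrization it is a periodic orbit of $\beta\omega$. It therefore carries a Mather measure whose projection is proportional to $ds/\beta(\gamma(s))$. If $m_\lambda(\vartheta)\ge\frac1{10}$, Lemma~\ref{upper} gives
\begin{equation}\label{orbit}
\int_0^Q\frac{V\bigl(\gamma(s),\lambda(\frac1{10}-\cos2\pi s)\bigr)}{\beta(\gamma(s))}\,ds\le0.
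\end{equation}
For $V_1$, the left side equals $Q(\frac1{1000}+\frac3{20})\lambda^3+O(\lambda^5)$. For $V_2$, it is at least $c_1e^{-1/\lambda}-c_2e^{-10/(9\lambda)}$ with $c_1,c_2>0$, because $\frac1{10}-\cos2\pi s$ is at least $1$ on an interval and at least $-\frac9{10}$ everywhere. In both cases \eqref{orbit} fails for small $\lambda$. Thus
\begin{equation}\label{rational}
m_\lambda(\vartheta)<\tfrac1{10}\qquad\text{for all small }\lambda.
\end{equation}

\subsection{Quadratic irrational slopes}

Let $\vartheta$ be a quadratic irrational, so that $|\omega\cdot k|\ge c/|k|$ for all $k\in\mathbb Z^2\setminus\{0\}$ and some $c>0$. Put $w:=\psi+\frac15\le\frac65$, and fix an open disc $B$ about the origin on which $w\le-\frac34$. Set $\eps:=C\lambda^3$, with $C$ large, for $V_1$, and $\eps:=e^{-5/(6\lambda)}$ for $V_2$. There is $\kappa>0$ such that, for small $\lambda$,
\begin{equation}\label{sizes}
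V(x,\lambda w)\le\eps\ \text{ on }\T^2,\qquad V(x,\lambda w)\le-\kappa\eps^{5/3}\ \text{ on }B.
\end{equation}
For $V_2$, the second inequality holds because $\frac43<\frac53\cdot\frac56$.

Let $\zeta\in C_c^\infty(\R^2)$ be nonnegative, with integral $1$ and support in the unit disc. Put $\delta:=\eps^{1/27}$, and let $\zeta_\delta$ be the periodization of $\delta^{-2}\zeta(\cdot/\delta)$. Its Fourier coefficients are $\widehat\zeta(\delta k)$. The smooth real function
\[
y_\delta(x):=\sum_{k\ne0}\frac{\widehat\zeta(\delta k)}{2\pi i\,\omega\cdot k}\,e^{2\pi ik\cdot x}
\]
satisfies
\[
\omega\cdot Dy_\delta=\zeta_\delta-1,\qquad \|Dy_\delta\|_\infty\le c^{-1}\sum_k|k|^2|\widehat\zeta(\delta k)|=O(\delta^{-4}).
\]
Let $A:=2/\min_{\T^2\setminus B}\beta$ and $y:=A\eps\,(y_\delta-\max y_\delta)$. Then $y\le0$, and $y\to0$ uniformly. Since $\beta(x)\le(\pi|x|)^{22}$ near the origin,
\[
|Dy|^2=O(\eps^2\delta^{-8})=O(\eps^{46/27}),\qquad \eps\beta\zeta_\delta=O(\eps\delta^{20})=O(\eps^{47/27}).
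\]
Both terms are $o(\eps^{5/3})$, uniformly on $\T^2$. Hence $z:=w+y$ satisfies
\begin{align*}
H_\vartheta(x,Dz)+V(x,\lambda z)&\le\tfrac12|Dy|^2+A\eps\beta(\zeta_\delta-1)+V(x,\lambda w)\\
&=o(\eps^{5/3})-A\eps\beta+V(x,\lambda w).
\end{align*}
By \eqref{sizes}, this is at most $o(\eps^{5/3})-\kappa\eps^{5/3}$ on $B$, and at most $o(\eps^{5/3})-\eps$ outside $B$. So $z$ is a subsolution for small $\lambda$, and
\begin{equation}\label{irrational}
\liminf_{\lambda\to0^+}m_\lambda(\vartheta)\ge\tfrac15.
\end{equation}

\subsection{Generic slopes}

For $n\ge1$, the sets
\[
\bigl\{\vartheta:m_\lambda(\vartheta)<\tfrac1{10}\text{ for some }\lambda<\tfrac1n\bigr\},\qquad
\bigl\{\vartheta:m_\lambda(\vartheta)>\tfrac3{20}\text{ for some }\lambda<\tfrac1n\bigr\}
\]
are open. They are dense by \eqref{rational} and \eqref{irrational}, respectively. By Baire's theorem, their intersection over all $n$ and both choices of $V$ is a dense $G_\delta$ subset of $\R$. For $\vartheta$ in this set, and for both $V_1$ and $V_2$,
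\[
\liminf_{\lambda\to0^+}m_\lambda(\vartheta)\le\tfrac1{10}<\tfrac3{20}\le\limsup_{\lambda\to0^+}m_\lambda(\vartheta).
\]
Hence $u_\lambda^\vartheta$ does not converge, and Theorem~\ref{analytic} holds with $H=H_\vartheta$. \qed

\end{document}
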